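\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\heads}{\mathsf{H}}
\newcommand{\tails}{\mathsf{T}}
\newcommand{\bg}{\texttt{\#}}
\newcommand{\wall}{\blacksquare}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\reg}[1]{\mathtt{#1}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1.}}

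\newcommand{\stateA}{\begin{thmA}
Let $d\geq1$. The entropy pairs of effective $\Z^d$ subshifts are exactly the pairs $(\beta,\alpha)\in\Pi_1\times\Pi_3$ with $0\leq\alpha\leq\beta$.
\end{thmA}}
\newcommand{\stateB}{\begin{thmB}
Let $d\geq2$. The entropy pairs of block-gluing sofic $\Z^d$ subshifts are exactly the pairs $(\beta,\alpha)\in\Pi_1\times\Pi_3$ with $0\leq\alpha\leq\beta$.
\end{thmB}}
\newcommand{\stateC}{\begin{thmC}
Let $d\geq2$. The entropy pairs of computable block-gluing sofic $\Z^d$ subshifts are exactly the pairs $(\beta,\alpha)$ with $\beta$ computable, $\alpha\in\Pi_2$ and $0\leq\alpha\leq\beta$.
\end{thmC}}
\newcommand{\stateD}{\begin{thmD}
Let $d\geq2$. Every $\alpha\in[0,+\infty)\cap\Pi_3$ is the extender entropy of a $1$-strongly irreducible sofic $\Z^d$ subshift with a safe symbol. Moreover, the topological entropies of the strongly irreducible sofic $\Z^d$ subshifts of extender entropy $\alpha$ are dense in $[\alpha,+\infty)$.
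\end{thmD}}
\newcommand{\stateE}{\begin{thmE}
Let $d\geq1$, and let $X$ be a strongly irreducible $\Z^d$ subshift with at least two configurations. Then $h_E(X)<h(X)$. If in addition $X$ is effective and $h(X)$ is computable, then $h_E(X)\in\Pi_2$.
\end{thmE}}

\begin{document}

\title[Extender entropies of multidimensional sofic subshifts]{Extender entropies of multidimensional sofic subshifts: prescribed topological entropy, strong irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extender entropy $h_E$ of a subshift is the exponential growth rate of the number of patterns that can be told apart by their admissible completions. Callard, Paviet Salomon and Vanier showed that the extender entropies of multidimensional sofic subshifts, block-gluing or not, are the non-negative $\Pi_3$ real numbers.

We characterize this invariant jointly with the topological entropy $h$. For $d\geq2$, the pairs $(h,h_E)$ of block-gluing sofic $\Z^d$ subshifts are exactly those with $h\in\Pi_1$, $h_E\in\Pi_3$ and $0\leq h_E\leq h$. We also realize every non-negative $\Pi_3$ real number as the extender entropy of a strongly irreducible sofic subshift with a safe symbol. The two statements cannot be merged: a non-trivial strongly irreducible sofic subshift satisfies $h_E<h$, and also $h_E\in\Pi_2$ if $h$ is computable.
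\end{abstract}

\maketitle

\section{Introduction}

Given a finite alphabet $\A$, a \emph{subshift} $X\subseteq\A^{\Z^d}$ consists of the colorings of $\Z^d$ that avoid some family of finite patterns. It is \emph{of finite type} (an SFT) when this family can be chosen finite, and \emph{effective} when it can be chosen computably enumerable. Between these two classes lie the \emph{sofic} subshifts, which are the images of SFTs under letter-to-letter maps. In dimension $d\geq2$, no general criterion is known that tells which effective subshifts are sofic. One way to compare the two classes is to compare the values that conjugacy invariants take on them.

\subsection{Extender sets}
The \emph{extender set} of a pattern records all the ways of completing it into a configuration of $X$ \cite{KM13}. A $\Z$ subshift is sofic precisely when it has boundedly many extender sets for each length \cite{OP16}. French and Pavlov \cite{FP19} introduced the growth rate $h_E(X)$ of this number, the \emph{extender entropy}. They proved that it is a conjugacy invariant, and that on general $\Z$ subshifts the inequality $h_E(X)\leq h(X)$ is its only relation with the topological entropy. Multidimensional SFTs have $h_E=0$, but an example of Destombes and Romashchenko \cite{DR22} shows that sofic subshifts can have $h_E>0$.

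\subsection{Computational aspects of entropies}
For $d\geq2$, the topological entropies of SFTs and of sofic subshifts are the non-negative $\Pi_1$ real numbers, by a theorem of Hochman and Meyerovitch \cite{HM10}. Mixing assumptions reduce this set in the case of SFTs: the entropy is computable for strongly irreducible SFTs \cite{HM10} and for block-gluing $\Z^2$ SFTs \cite{PS15}. All $\Pi_1$ values come back if the gluing distance may grow linearly with the size of the blocks \cite{GS21}; see \cite{ST26} for recent results and questions in this direction.

Callard, Paviet Salomon and Vanier \cite{CPV} obtained the corresponding theorem for extender entropies. The values of $h_E$ are the non-negative $\Pi_3$ real numbers, both for effective subshifts ($d\geq1$) and for sofic subshifts ($d\geq2$), and this remains true for $1$-block-gluing subshifts. For subshifts with a decidable language, $\Pi_3$ is replaced by $\Pi_2$. Their constructions contain a full shift however small $h_E$ is, so they do not prescribe $h$. Their multidimensional block-gluing examples are made of rectangles, and are not strongly irreducible. They also leave open whether block gluing restricts the topological entropy of sofic subshifts \cite[Section~5.3]{CPV}.

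\subsection{Results}
Call $(h(X),h_E(X))$ the \emph{entropy pair} of $X$. We show that its two coordinates can be prescribed simultaneously.

\stateA
\stateB

Theorem~B is the main result. Its projection on the second coordinate is the characterization of \cite{CPV}. Its projection on the first coordinate says that every non-negative $\Pi_1$ real number is the topological entropy of a block-gluing sofic subshift, in contrast with $\Z^2$ SFTs. The characterization for decidable languages extends in the same way.

\stateC

We then pass from block gluing to strong irreducibility, where patterns of arbitrary shapes must be glued. All extender entropies are still realized.

\stateD

However, Theorem~B becomes false under strong irreducibility, for two different reasons.

\stateE

Block gluing and strong irreducibility coincide on $\Z$ \cite{GH19}, so block gluing cannot be added to Theorem~A when $d=1$. We do not determine the exact set of entropy pairs of strongly irreducible sofic subshifts. The table below compares our results with \cite{CPV}; all values are non-negative, and $d\geq2$ except in the first row.

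\begin{center}\small
\medskip
\begin{tabular}{lll}
\toprule
Class & In \cite{CPV} & In this article\\
\midrule
Effective & all $h_E\in\Pi_3$ & all $h_E\leq h$ with $h\in\Pi_1$, $h_E\in\Pi_3$\\
Sofic, block-gluing or not & all $h_E\in\Pi_3$ & all $h_E\leq h$ with $h\in\Pi_1$, $h_E\in\Pi_3$\\
Sofic, block-gluing, computable & -- & all $h_E\leq h$ with $h$ computable, $h_E\in\Pi_2$\\
Sofic, strongly irreducible & -- & all $h_E\in\Pi_3$; never $h_E=h>0$\\
\bottomrule
\end{tabular}
\medskip
\end{center}

From \cite{CPV} we borrow the free bits placed on columns of controlled density, the background symbol $\bg$, and the idea of reaching a $\Pi_3$ number through a $\Sigma_2$ bound on the density at each scale. Testing a single cell at a time, in order to remain sofic, comes from \cite{DR22}. Adding separators that are too costly to raise the entropy is a strategy used for SFTs in \cite{PS15}.

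Two ingredients are specific to this article. First, we replace the periodicity constraints of \cite{CPV} by finite \emph{probes}, which a single $\bg$ disables. This gives strong irreducibility. Second, we bound the number of free bits in every rectangle, however thin, with an error proportional to its perimeter. This gives the exact value of $h$. Soficity is deduced from Theorems~\ref{thm:lift} and~\ref{thm:westrick} below, without the substitution framework of \cite{CGPV} on which the block-gluing construction of \cite{CPV} relies.

\section{Definitions}

\subsection{Subshifts}
Logarithms are in base $2$, distances in $\Z^d$ refer to the norm $\|\cdot\|_\infty$, and subshifts are non-empty. We write $W_N=\iv{0,N-1}^d$, and $\partial_KW_N$ for the set of cells of $W_N$ at distance at most $K$ from its complement. The \emph{language} $\La(X)$ is the set of finite patterns that appear in $X$, and $\La_N(X)$ consists of those with support $W_N$. The topological entropy is
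\[h(X)=\lim_N\frac{\log|\La_N(X)|}{N^d}=\inf_N\frac{\log|\La_N(X)|}{N^d}.\]
If $X$ is effective, the complement of $\La(X)$ is computably enumerable. We say that $X$ is \emph{computable} if $\La(X)$ is decidable.

\begin{defi}[Mixing properties]
A subshift $X$ is \emph{$g$-strongly irreducible} if $u\sqcup v\in\La(X)$ for all $u,v\in\La(X)$ whose supports are at distance greater than $g$. It is \emph{$g$-block-gluing} if this holds whenever both supports are products of intervals. We omit $g$ when the property holds for some $g$. A symbol is \emph{safe} if writing it on any set of cells of a configuration of $X$ yields a configuration of $X$.
\end{defi}

\para{Planar geometry} Two cells of $\Z^2$ are \emph{neighbors} if they share a side, and connected components are taken for this relation. A \emph{rectangle} is a product of two intervals, which may be infinite. If no $2\times2$ block has exactly three cells in a set $F$, then the components of $F$ are rectangles. Indeed, two maximal horizontal segments of $F$ that lie in consecutive rows and share a column must then have the same extent.

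\para{Lifts} For a $\Z^d$ subshift $X$, the \emph{free lift} $X^{\Uparrow}$ is the $\Z^{d+1}$ subshift in which every slice $\Z^d\times\{i\}$ is an arbitrary configuration of $X$. The \emph{periodic lift} $X^{\uparrow}$ further requires all slices to be equal.

\subsection{Computability notions}
A set of integers is $\Pi^0_1$ if its complement is computably enumerable. A real number belongs to $\Pi_1$, $\Pi_2$ or $\Pi_3$ if it can be written respectively as
\[\inf_i q_i,\qquad \inf_i\sup_j q_{i,j},\qquad \inf_i\sup_j\inf_k q_{i,j,k}\]
for a computable family of rationals \cite{ZW01}. For $\alpha\in\Pi_3$, put $\alpha_{i,j}=\min_{i'\leq i}\max_{j'\leq j}\inf_kq_{i',j',k}$. These numbers are uniformly $\Pi_1$, and
\begin{equation}\label{eq:mono}
\alpha_{i,j}\text{ is non-decreasing in }j,\qquad \sup_j\alpha_{i,j}\text{ is non-increasing in $i$ with limit }\alpha.
\end{equation}
If $\alpha\in\Pi_2$, the same formula gives a computable family of rationals satisfying \eqref{eq:mono}.

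\subsection{Soficity}
We use the following two theorems.

\begin{thm}[\cite{AS13,DRS12}, after \cite{Hoc09}]\label{thm:lift}
The periodic lift of an effective $\Z$ subshift is a sofic $\Z^2$ subshift.
\end{thm}

For a set $S$ of positive integers, let $\Sq(S)\subseteq\{0,1\}^{\Z^2}$ be the closure of the set of configurations in which every component of $1$s is a finite square with side in $S$. Squares may touch at their corners. In any configuration of $\Sq(S)$, every finite component of $1$s is a square with side in $S$.

\begin{thm}[{Westrick \cite[Theorem 1]{Wes17}}]\label{thm:westrick}
If $S$ is $\Pi^0_1$, then $\Sq(S)$ is sofic.
\end{thm}

Sofic subshifts are stable under products, intersections, and images and preimages by sliding block codes. A \emph{regular rule} forbids the words of a regular language in all rows, or in all columns, possibly after applying a sliding block code. It defines a sofic subshift, because the free lift of a sofic $\Z$ subshift is sofic. To prove that $X$ is sofic, we may therefore add \emph{hidden layers}, constrain them by local rules, regular rules and Theorem~\ref{thm:westrick}, and check that these layers can be filled exactly over the configurations of $X$.

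\section{Extender sets and extender entropies}

\subsection{Extender entropies}
\begin{defi}
The \emph{extender set} of a pattern $u\in\La(X)$ of support $F$ is
\[E_X(u)=\{x\in\A^{\Z^d\setminus F}\mid x\sqcup u\in X\}.\]
With $E_X(N)=\{E_X(u)\mid u\in\La_N(X)\}$, the \emph{extender entropy} of $X$ is
\[h_E(X)=\lim_N\frac{\log|E_X(N)|}{N^d}.\]
\end{defi}

This limit exists and is an infimum \cite{FP19,CPV}. To bound it from above, we attach a \emph{signature} to each pattern of $\La_N(X)$, and show that $x\sqcup u\in X$ implies $x\sqcup v\in X$ whenever $u$ and $v$ have the same signature. By symmetry, $|E_X(N)|$ is then at most the number of signatures.

\subsection{Some properties}
\begin{prop}[{\cite{HM10}, \cite[Sections 4.2 and 5.1]{CPV}}]\label{prop:upper}
Every subshift satisfies $0\leq h_E(X)\leq h(X)$. If $X$ is effective, then $h(X)\in\Pi_1$ and $h_E(X)\in\Pi_3$. If $X$ is computable, then $h_E(X)\in\Pi_2$.
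\end{prop}

Apart from the inequality on intersections, the entropy formulas in the next lemma also appear in \cite{CPV}.

\begin{lem}\label{lem:operations}
Let $X,X'$ be $\Z^d$ subshifts.
\begin{enumerate}
\item If $X\cap X'\neq\emptyset$, then $h_E(X\cap X')\leq h_E(X)+h_E(X')$. If $X$ is an SFT, then $h_E(X)=0$.
\item The entropy pair of $X\times X'$ is the sum of those of $X$ and $X'$. The entropy pair of $X^\Uparrow$ is that of $X$.
\item Products and free lifts preserve effectiveness, soficity, computability, $g$-block gluing, $g$-strong irreducibility, and the existence of a safe symbol.
\end{enumerate}
\end{lem}
\begin{proof}
We have $E_{X\cap X'}(u)=E_X(u)\cap E_{X'}(u)$. In an SFT, the extender set of $u\in\La_N(X)$ is determined by a border of bounded thickness. This proves (1). In a product or a free lift, extender sets are products of non-empty sets. Hence $|E_{X\times X'}(N)|=|E_X(N)|\,|E_{X'}(N)|$ and $|E_{X^\Uparrow}(N)|=|E_X(N)|^N$, and the same identities hold for patterns. This proves (2). The properties in (3) are checked on each factor, or each slice, separately.
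\end{proof}

\section{Characterizations of entropy pairs}

By Proposition~\ref{prop:upper}, only the realization parts of Theorems~A and~B need a proof. The pair $(0,0)$ is realized by a single configuration. By Lemma~\ref{lem:operations}, we can divide a pair by a positive integer and work in the smallest dimension. Throughout this section we therefore fix
\[\beta\in\Pi_1,\qquad\alpha\in\Pi_3,\qquad 0\leq\alpha\leq\beta,\qquad 0<\beta<1.\]

\subsection{Effective subshifts}

\stateA

The one-dimensional construction is short, and shows how probes work.

\subsubsection{Preliminary: sparse words}
Let $z$ be a binary word indexed by a finite or infinite interval $I$, and let $|\cdot|_1$ count the letters $1$. We say that $z$ is \emph{$q$-sparse} if $|z_J|_1\leq q|J|+1$ for every finite interval $J\subseteq I$. This is a bounded density condition in the sense of \cite{Sta13}. For $q\in[0,1]$, define $\mu(q)\in\{0,1\}^\Z$ by $\mu(q)_i=\lfloor q(i+1)\rfloor-\lfloor qi\rfloor$. Its factors of length $N$ have $\lfloor qN\rfloor$ or $\lceil qN\rceil$ letters $1$, so it is $q$-sparse.

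\subsubsection{Preliminary: encoding a range and a slope in an integer}
For $n\geq1$, let $P(n)$ be the largest power of $2$ that is at most $n$. The \emph{range} $r(n)$ is the largest power of $2$ that divides $n$, and the \emph{slope} of $n$ is
\[s(n)=\frac{n+1-P(n)}{P(n)}\in(0,1].\]

\begin{clm}\label{clm:counter}
Let $P=P(n)$. A word $z$ indexed by $I$ is $s(n)$-sparse if and only if there are integers $c_i\in\iv{0,P}$ such that $c_{i+1}\geq c_i+Pz_i-(n+1-P)$ for all $i\in I$.
\end{clm}
\begin{proof}
Summing these inequalities over $J$ gives $P\cdot(|z_J|_1-s(n)|J|)\leq P$. Conversely, take for $c_i$ the largest value of the integer $P\cdot(|z_J|_1-s(n)|J|)$, where $J\subseteq I$ is empty or ends at $i-1$.
\end{proof}

With $\alpha_{i,j}$ as in \eqref{eq:mono}, define the $\Pi^0_1$ set
\[S_\alpha=\{n\geq1\mid s(n)\leq\alpha_{\log r(n),\,n}\}.\]

\begin{clm}\label{clm:sizes}\leavevmode
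\begin{enumerate}
\item For every $\varepsilon>0$, there is $K_\varepsilon\geq1$ such that $s(n)\leq\alpha+\varepsilon$ for all $n\in S_\alpha$ with $r(n)>K_\varepsilon$.
\item If $0<q<\alpha$ and $r$ is a power of $2$, there are arbitrarily large $n\in S_\alpha$ with $r(n)=r$ and $s(n)\geq q$.
\end{enumerate}
\end{clm}
\begin{proof}
The first point holds because $\sup_j\alpha_{i,j}$ tends to $\alpha$. For the second, pick $q'\in(q,\alpha)$. By \eqref{eq:mono}, $\alpha_{\log r,n}\geq q'$ for all large $n$. The integers of range $r$ between $2^k$ and $2^{k+1}$ have slopes $((2j+1)r+1)/2^k$. For every large $k$, one of these slopes lies in $[q,q']$.
\end{proof}

\subsubsection{Construction: the effective subshift $Z$}
The \emph{data symbols} are $\mathsf0$, $\heads$ and $\tails$. The symbol $\mathsf0$ has \emph{type} $0$, and the \emph{free bits} $\heads,\tails$ have type $1$. A configuration of $Z$ is a bi-infinite sequence of data symbols in which at most two positions are marked, subject to two rules.
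\begin{itemize}
\item The sequence of types is $\beta$-sparse and \emph{balanced}: the numbers of $1$s in two factors of equal length differ by at most $1$.
\item If $a$ and $a+n$ are marked, with $n\geq1$, then $n\in S_\alpha$, the types on $\iv{a+1,a+n}$ form an $s(n)$-sparse word, and the symbol at $a+r(n)$ is not $\tails$.
\end{itemize}
Violations of these rules are finite patterns and can be enumerated, so $Z$ is effective. There are $O(N^3)$ balanced words of length $N$ \cite{Mig91}, whence $|\La_N(Z)|\leq O(N^5)\,2^{\beta N}$. The unmarked configurations of type $\mu(\beta)$ give at least $2^{\beta N-1}$ patterns. Thus $h(Z)=\beta$, and Theorem~A follows from the next lemma.

\begin{lem}
$h_E(Z)=\alpha$.
\end{lem}
\begin{proof}[Proof: lower bound]
Let $0<q<\alpha$. Consider the unmarked patterns on $W_N$ whose types agree with $\mu(q)$; there are at least $2^{qN-1}$ of them. Two of them differ at some position $p$, where one has $\heads$ and the other $\tails$. Choose $n\in S_\alpha$ with $r(n)>N$, $n\geq2r(n)$ and $s(n)\geq q$. Complete the types according to $\mu(q)$, and mark $p-r(n)$ and $p-r(n)+n$, which lie outside $W_N$. This completion extends exactly one of the two patterns. Hence $h_E(Z)\geq q$.
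\end{proof}
\begin{proof}[Proof: upper bound]
Fix $\varepsilon>0$ and an integer $K\geq K_\varepsilon$. The signature of $u\in\La_N(Z)$ consists of its types, its marks, and its symbols at the following positions: the first $K$ positions, the positions $a+2^i$ with $a\in W_N$ marked, and the longest prefix whose types are $(\alpha+\varepsilon)$-sparse. There are at most $\mathrm{poly}(N)\,2^{(\alpha+\varepsilon)N}$ signatures.

Let $u,v$ have the same signature, and let $x\sqcup u\in Z$. Then $x\sqcup v$ can only be invalid because of its symbol at a position $p=a+r(n)\in W_N$, where $a$ and $a+n$ are marked. If $a\in W_N$ or $p<K$, this symbol is in the signature. Otherwise $a<0$ and $r(n)>K$. The types on $\iv{0,p}$ are then $(\alpha+\varepsilon)$-sparse by Claim~\ref{clm:sizes}, and the symbol is again in the signature. Hence $h_E(Z)\leq\alpha+\varepsilon$.
\end{proof}

\subsection{Sofic subshifts}

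\stateB

We work on $\Z^2$ with the alphabet $\A=\{\mathsf0,\heads,\tails,\wall,\bg\}$, where $\wall$ is called a \emph{wall}. All the subshifts below obey the \emph{column rule}: two data cells that are vertical neighbors have the same type. Each rectangle of data cells thus has a \emph{word}, which lists the types of its columns.

The pair $(\beta,\alpha)$ will be realized by an intersection $X_\alpha\cap Y_\beta\cap G_g$. The subshift $X_\alpha$ creates the extender sets, $Y_\beta$ limits the number of free bits, and the SFT $G_g$ keeps rectangles apart. We first compute the entropies, and prove soficity in Section~\ref{sec:soficity}.

\subsubsection{Construction: the probe subshift $X_\alpha$}
A \emph{probe} is a finite rectangle $R$ of data cells such that every neighbor of $R$ outside $R$ is a wall. A probe is \emph{valid} if
\begin{itemize}
\item it is a square whose side $n$ belongs to $S_\alpha$;
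\item its word is $s(n)$-sparse;
\item its \emph{target} $c+(r(n)-1,r(n)-1)$, where $c$ is its lower left cell, does not carry $\tails$.
\end{itemize}
The subshift $X_\alpha$ is defined by the column rule and by the following two rules.
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} No $2\times2$ block consists of three data cells and one wall.
\item\label{X2} Every probe is valid.
\end{enumerate}
Note that the corresponding forbidden patterns have connected supports and contain no $\bg$.

An \emph{island} is a configuration made of one finite square of data cells, obeying the column rule and having an $\alpha$-sparse word, over a background of $\bg$. The square is either bare, or surrounded by a ring of walls of thickness one, corners included.

\begin{lem}\label{lem:probe}
We have $h_E(X_\alpha)\leq\alpha$. Every subshift $X\subseteq X_\alpha$ that contains all the islands belonging to $X_\alpha$ satisfies $h_E(X)\geq\alpha$.
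\end{lem}
\begin{proof}[Proof: lower bound]
Let $0<q<\alpha$. There are at least $2^{N(qN-1)}$ data patterns on $W_N$ with word $\mu(q)_{\iv{0,N-1}}$. They appear in bare islands, so they belong to $\La_N(X)$. Let two of them differ at $p$. Choose $n\in S_\alpha$ with $r(n)>N$, $n\geq2r(n)$ and $s(n)\geq q$. The $n\times n$ square with target $p$ contains $W_N$. Fill the rest of it with data cells whose types follow $\mu(q)$, surround it with walls, and write $\bg$ elsewhere. With the pattern that has $\heads$ at $p$, we get an island of $X_\alpha$, hence a configuration of $X$. With the other pattern, we get an invalid probe. So $h_E(X)\geq q$.
\end{proof}
\begin{proof}[Proof: upper bound]
Fix $\varepsilon>0$ and an integer $K\geq K_\varepsilon$, and write $W=W_N$. A \emph{stub} of $u\in\La_N(X_\alpha)$ is a rectangle $Q\subseteq W$ of data cells that meets $\partial_1W$ and whose neighbors in $W\setminus Q$ are all walls. Stubs are pairwise disjoint, so there are at most $4N$ of them. A stub is \emph{large} if both its sides exceed $K$. The signature of $u$ consists of:
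\begin{enumerate}[label=(\alph*)]
\item the restriction of $u$ to $\partial_KW$, and the set of its stubs;
\item for each large stub, its word and the symbols on the diagonal issued from its lower left cell;
\item the whole content of each large stub whose word is $(\alpha+\varepsilon)$-sparse.
\end{enumerate}
Part (a) takes $O(KN+N\log N)$ bits. The large stubs have total area at most $N^2$, so their widths add up to at most $N^2/K$, and so do their heights. Hence (b) takes at most $2N^2/K$ further bits, and (c) at most $(\alpha+\varepsilon)N^2+N^2/K$. It remains to show that signatures determine extender sets, since this gives $h_E(X_\alpha)\leq\alpha+\varepsilon+3/K$.

Let $u,v$ have the same signature, and let $x\sqcup u\in X_\alpha$. A $2\times2$ block either lies in $W$ or meets $W$ only within $\partial_1W$, so $x\sqcup v$ satisfies the column rule and \ref{X1}. Let $R$ be a probe of $x\sqcup v$. If $R\subseteq W\setminus\partial_1W$, then $R$ and its walls lie in $v$, and $R$ is valid.

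Otherwise, $Q=R\cap W$ is either empty or a stub of $v$, hence of $u$. A neighbor of $R$ in $W\setminus R$ is a neighbor of $Q$ or belongs to $\partial_1W$. Thus $R$ is also a probe of $x\sqcup u$. There it is valid, so it is a square of side $n\in S_\alpha$. We distinguish two cases when $Q\neq\emptyset$.

Suppose that $Q$ is not large, say of height at most $K$; the case of the width is symmetric. Either $Q$ meets the top or bottom row of $W$, or $Q$ has the full height of $R$ and $n\leq K$. In both situations $Q\subseteq\partial_KW$. So $R$ has the same content in both configurations, as it does when $Q=\emptyset$.

Suppose that $Q$ is large. By (b), $R$ has the same word in both configurations, so only its target $p$ matters, and we may assume $p\in W\setminus\partial_KW$. If the lower left cell of $R$ lies in $W$, then $p$ is on the diagonal recorded in (b). If not, then $r(n)>K$, so $s(n)\leq\alpha+\varepsilon$ and $Q$ is recorded in (c). Either way $u_p=v_p$, and $R$ is valid in $x\sqcup v$.
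\end{proof}

\subsubsection{Construction: the density subshift $Y_\beta$}
We would like all rectangles of data cells to have $\beta$-sparse words, but a thin rectangle has too little room to check this. We impose two weaker conditions instead. The first is a sparsity bound whose precision depends on the smaller side of the rectangle. The second will handle the rectangles whose two sides are infinite.

\para{Approximate slopes} Define the $\Pi^0_1$ set $S'_\beta=\{n\geq1\mid n/P(n)\leq1+\beta\}$, and for $m\geq1$ let
\[t_m=\sup\{s(n)\mid n\in S'_\beta,\ 2n\geq m\}.\]

\begin{clm}\label{clm:slopes}
The sequence $(t_m)$ is non-increasing, and $\beta<t_m\leq\beta+4/m$. Moreover, $t_m=s(n)$ for some $n\in S'_\beta$ with $n\leq m\leq2n$.
\end{clm}
\begin{proof}
Monotonicity is clear. The integers $\lfloor2^k(1+\beta)\rfloor$ belong to $S'_\beta$ and have slopes greater than $\beta$. If $n\in S'_\beta$ and $2n\geq m$, then $s(n)\leq\beta+1/P(n)$ and $P(n)>m/4$. Finally, let $n\in S'_\beta$ with $n>m$. Then $n'=\lfloor n/2\rfloor$ satisfies $P(n')=P(n)/2$, so $n'\in S'_\beta$, $s(n')\geq s(n)$ and $2n'\geq m$. The supremum can therefore be restricted to $n\leq m$.
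\end{proof}

\para{Liftable words} The $\beta$-sparse sequences form an effective $\Z$ subshift. By Theorem~\ref{thm:lift}, its periodic lift is the image of a nearest-neighbor SFT $\Omega\subseteq\Gamma^{\Z^2}$ under a map $\varphi\colon\Gamma\to\{0,1\}$. For a finite interval $I$, let $3I$ be the interval with the same center and three times the length. For an infinite interval, let $3I=\Z$. A word $z$ indexed by $I$ is \emph{liftable} on $I\times J$ if there is a pattern $\omega\in\Gamma^{3I\times J}$ that obeys the adjacency rules of $\Omega$ and satisfies $\varphi(\omega_{i,j})=z_i$ on $I\times J$.

This can be checked inside $I\times J$ by folding, a classical device for picture languages (see for instance \cite[Section~3]{ST26}). Take three $\Gamma$-layers on $I\times J$. The middle layer obeys the rules of $\Omega$ and projects to $z$. The left and right layers obey the horizontally mirrored rules. On the first column, if there is one, the left symbol must be allowed to the left of the middle symbol; the last column has the symmetric rule. Such layers exist if and only if $z$ is liftable on $I\times J$. Indeed, unfolding them gives a pattern on $3I\times J$, and a side layer that is attached to no end can be copied from any mirrored configuration of $\Omega$.

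\begin{clm}\label{clm:liftable}
A word $z$ is liftable on $I\times J$ if and only if $z_{I'}$ is liftable on $I'\times J'$ for every finite rectangle $I'\times J'\subseteq I\times J$. If $z$ is $\beta$-sparse, it is liftable on $I\times J$. The converse holds when $I$ and $J$ are both infinite.
\end{clm}
\begin{proof}
The sets $3I'\times J'$ are contained in $3I\times J$ and exhaust it, so the first assertion follows by restriction and compactness. A $\beta$-sparse word extends by zeros to a $\beta$-sparse sequence, whose periodic lift has a preimage in $\Omega$. If $I$ and $J$ are infinite, vertical translates of $\omega$ accumulate on a configuration of $\Omega$, whose image shows $z$ on $I$. Hence $z$ is $\beta$-sparse.
\end{proof}

For $\ell\geq1$, let $\G_\ell$ be the set of binary words, of any finite length $w$, that are $t_{\min(w,\ell)}$-sparse and liftable on a rectangle of height $\ell$. By convention it contains the empty word.

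\begin{clm}\label{clm:good}\leavevmode
\begin{enumerate}
\item Every factor of a word of $\G_\ell$ belongs to $\G_{\ell'}$ for all $\ell'\leq\ell$.
\item Every finite $\beta$-sparse word belongs to $\G_\ell$.
\item If $z\in\G_\ell$ has length $w$, then $\ell\,|z|_1\leq\beta w\ell+5(w+\ell)$.
\item Each language $\G_\ell$ is regular.
\end{enumerate}
\end{clm}
\begin{proof}
Points (1) and (2) follow from Claims~\ref{clm:slopes} and~\ref{clm:liftable}. For (3), we have $\ell\,|z|_1\leq\beta w\ell+4w\ell/\min(w,\ell)+\ell$. For (4), we may ignore the finitely many words shorter than $\ell$. Being $t_\ell$-sparse is a regular property by Claims~\ref{clm:counter} and~\ref{clm:slopes}. Liftability is recognized by an automaton whose states are the columns of the three folded layers.
\end{proof}

The subshift $Y_\beta$ is defined by the column rule and by the following two rules.
\begin{enumerate}[label=(Y\arabic*)]
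\item\label{Y1} No $2\times2$ block contains exactly three data cells.
\item\label{Y2} The word of every finite rectangle of data cells of height $\ell$ belongs to $\G_\ell$.
\end{enumerate}

\begin{lem}\label{lem:density}
$h_E(Y_\beta)=0$.
\end{lem}
\begin{proof}
Fix $K\geq1$ and write $W=W_N$. The signature of $u\in\La_N(Y_\beta)$ records the restriction of $u$ to $\partial_KW$, and the components of data cells of $u$ that meet $\partial_1W$. These are at most $4N$ rectangles. For those of height greater than $K$, the signature records their word. For those of height $\ell\leq K$, it only records the class of their word in the finite syntactic monoid of $\G_\ell$. For fixed $K$, this takes $N^2/K+O(N\log N)$ bits.

Let $u,v$ have the same signature, and let $x\sqcup u\in Y_\beta$. As before, $x\sqcup v$ satisfies the local rules, so each component $R$ of its data cells is a rectangle. Rule \ref{Y2} holds in $R$ if $R$ misses $W$ or lies in $W$. Otherwise $Q=R\cap W$ is recorded, and $R$ is also a rectangle of data cells in $x\sqcup u$.

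If $Q$ has height greater than $K$, or if $Q\subseteq\partial_KW$, then $R$ has the same word in both configurations. In the remaining case, $Q$ has height $\ell\leq K$ and meets neither the top nor the bottom row of $W$. So $R$ has height $\ell$ too. Its two words differ by the replacement of a factor with one that is syntactically equivalent for $\G_\ell$. By Claim~\ref{clm:good}(1), all finite factors of the new word are in $\G_\ell$, and \ref{Y2} holds in $R$. Thus $h_E(Y_\beta)\leq1/K$ for every $K$.
\end{proof}

\subsubsection{Construction: the block-gluing subshift $B_g$}
For $g\geq1$, let $G_g$ be the SFT defined by the following rules.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If two non-$\bg$ cells are at distance at most $g$, the smallest rectangle containing both has no $\bg$.
\item\label{G2} Every wall has a neighbor $\bg$.
\end{enumerate}
By \ref{G1}, the components of non-$\bg$ cells are rectangles at pairwise distance greater than $g$. We set
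\[B_g=X_\alpha\cap Y_\beta\cap G_g.\]

\begin{clm}\label{clm:gluing}
Let $x,y\in B_g$, and let $Q,Q'$ be finite rectangles at distance greater than $g$. The configuration equal to $x$ on $Q$, to $y$ on $Q'$ and to $\bg$ elsewhere belongs to $B_g$. In particular, $B_g$ is $g$-block-gluing.
\end{clm}
\begin{proof}
A connected set of non-$\bg$ cells lies in $Q$ or in $Q'$. This gives the rules of $X_\alpha$ and \ref{Y2}. Two non-$\bg$ cells at distance at most $g$ lie in the same one of $Q,Q'$, and so does the rectangle that they span. This gives \ref{G1} and \ref{Y1}. Finally, a cell that carries $\bg$ in $x$ and is a neighbor of a cell of $Q$ is outside $Q'$, so it still carries $\bg$. The same holds for $y$ and $Q'$, which gives \ref{G2}.
\end{proof}

\begin{clm}\label{clm:hE}
$h_E(B_g)=\alpha$.
\end{clm}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:operations}, \ref{lem:probe} and~\ref{lem:density}. Every island belongs to $G_g$, and also to $Y_\beta$ because $\alpha\leq\beta$. Lemma~\ref{lem:probe} then gives the lower bound.
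\end{proof}

\begin{lem}\label{lem:entropy}
If $g$ is large enough, then $h(B_g)=\beta$.
\end{lem}
\begin{proof}[Proof: lower bound]
Every configuration made only of data cells, with column types $\mu(\beta)$, belongs to $B_g$. Hence $|\La_N(B_g)|\geq2^{N(\beta N-1)}$.
\end{proof}
\begin{proof}[Proof: upper bound]
The non-$\bg$ cells of a pattern of $\La_N(B_g)$ form rectangles at pairwise distance greater than $g$. Consider one of them, of size $w\times\ell$. Its border can be filled in at most $4^{2(w+\ell)}$ ways. Its other cells are data cells by \ref{G2}. They have at most $2^w$ possible words, and carry at most $\beta w\ell+5(w+\ell)$ free bits by Claim~\ref{clm:good}. With $\lambda=2^{10-\beta g}$, the number of fillings of the rectangle is thus at most
\begin{equation}\label{eq:fill}
2^{\beta w\ell+10(w+\ell)}\leq2^{\beta(w+g)(\ell+g)}\,\lambda^{w+\ell}.
\end{equation}

Enlarge each rectangle by $g$ columns on the right and $g$ rows on top. The enlarged rectangles are disjoint and lie in $W_{N+g}$. Covering the remaining cells with unit tiles, we obtain a tiling of $W_{N+g}$ that determines the original rectangles. Give weight $2^{-\beta}$ to the unit tile and weight $\lambda^{w+\ell}$ to the tile of size $(w+g)\times(\ell+g)$. The weight of a tiling is the product of the weights of its tiles. By \eqref{eq:fill},
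\[|\La_N(B_g)|\leq2^{\beta(N+g)^2}\sum_{\text{tilings }\tau}\mathrm{weight}(\tau).\]
Since $\beta>0$, for large $g$ we have $\lambda<1$ and
\[2^{-\beta}+\Big(\frac{\lambda}{1-\lambda}\Big)^2\leq1,\]
that is, the weights of all tile shapes add up to at most $1$.

Scan $W_{N+g}$ row by row, starting from its lower left cell. The first cell not yet covered is always the lower left cell of the next tile. A tiling is therefore determined by its sequence of shapes, and no such sequence is a proper prefix of another. By Kraft's inequality, the total weight of the tilings is at most $1$. Hence $|\La_N(B_g)|\leq2^{\beta(N+g)^2}$.
\end{proof}

The gap has to depend on $\beta$, since a $g$-block-gluing $\Z^2$ subshift that uses two symbols has entropy at least $(g+1)^{-2}$.

\subsubsection{Proof of soficity}\label{sec:soficity}
Theorem~B now reduces to the soficity of $X_\alpha$ and $Y_\beta$. In both proofs, Theorem~\ref{thm:westrick} certifies that an integer $n$ belongs to a $\Pi^0_1$ set, and the remaining checks are binary arithmetic.

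\para{Registers} Let $F$ be a set of data cells, marked on some layer. A \emph{board} is a component of $F$ that is a rectangle of finite height $\ell$; its width $w$ may be infinite. A hidden binary layer, read from bottom to top, assigns an integer of $\iv{0,2^\ell-1}$ to each column of a board. We call such a layer a \emph{register}.

A finite automaton that reads registers digit by digit can test linear equalities and inequalities with integer coefficients \cite{Buc60}. It can also test whether a register is odd, is a power of $2$, is the largest power of $2$ dividing another register, or equals $2^\ell-1$, and it can read the data symbols of the column. Boolean combinations of these tests can be imposed on every column, on the first or last column, or on every pair of consecutive columns. They are regular rules on the finite maximal vertical segments of $F$. They put no constraint on the components of $F$ that are rectangles of infinite height.

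The \emph{sparsity rules} use registers $\reg N,\reg P,\reg U,\reg U'$. The first two are constant along the board, and $\reg P$ is a power of $2$ with $\reg P\leq\reg N<2\reg P$. In a column of type $z$, we require
\[\reg U\leq\reg P,\qquad\reg U'\leq\reg P,\qquad\reg U'\geq\reg U+z\reg P-(\reg N+1-\reg P).\]
The value of $\reg U'$ in a column is the value of $\reg U$ in the next one. By Claim~\ref{clm:counter}, for $1\leq n\leq\ell$ these rules can be satisfied with $\reg N=n$ if the word of the board is $s(n)$-sparse. Conversely, any solution with $\reg N=n$ forces this word to be $s(n)$-sparse.

\begin{lem}\label{lem:probe-sofic}
The subshift $X_\alpha$ is sofic.
\end{lem}
\begin{proof}
Impose the column rule and \ref{X1}. We first locate the probes. Say that a finite horizontal or vertical segment is \emph{enclosed} if the two cells that prolong it are walls. Hidden layers mark three sets $F_1,F_2,F_3$ of data cells, with the following regular rules:
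\begin{itemize}
\item every enclosed horizontal segment of data cells lies in $F_1$;
\item every enclosed vertical segment of $F_1$ lies in $F_2$;
\item every enclosed horizontal segment of $F_2$ lies in $F_3$.
\end{itemize}
In every solution, each probe lies in $F_3$, and is therefore a component of $F_3$.

We claim that in the smallest solution, $F_3$ is exactly the union of the probes. Let $I\times\{j\}$ be an enclosed segment of $F_2$. For $i\in I$, the cell $(i,j)$ lies in an enclosed segment $\{i\}\times J_i$ of $F_1$. Each cell of the latter lies in an enclosed horizontal segment of data cells. By \ref{X1}, two such horizontal segments that lie in consecutive rows and share a column have the same extent. So $I\times J_i$ consists of data cells and has walls along its left and right sides. This holds for every $i\in I$, and each $\{i\}\times J_i$ ends at walls, so all the $J_i$ are equal. Thus $I\times J_i$ is a probe.

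Now require the indicator of $F_3$ to belong to $\Sq(S_\alpha)$, and impose the sparsity rules on the boards of $F_3$. Add two registers $\reg C$ and $\reg D$, both equal to $1$ in the first column. From one column to the next, $\reg C$ increases by $1$ and $\reg D$ doubles, so that the digit $1$ of $\reg D$ follows the diagonal. In the last column, require $\reg C=\reg N$. In the column where $\reg C$ is the largest power of $2$ dividing $\reg N$, forbid the digit $1$ of $\reg D$ to lie on a symbol $\tails$.

In any solution, a probe is a square of some side $n\in S_\alpha$ with $\reg N=n$, and the rules make it valid. Conversely, over a configuration of $X_\alpha$, take the smallest $F_1,F_2,F_3$. The components of $F_3$ are then valid probes, and their registers can be filled since all the required values are below $2^n$.
\end{proof}

For $Y_\beta$, we begin with the rectangles of finite height.

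\begin{clm}\label{clm:boards}
Let $F$ be a marked set of data cells whose components are rectangles. There are hidden layers, with sofic constraints, that can be filled if and only if every board of $F$, of size $w\times\ell$, has a $t_{\min(w,\ell)}$-sparse word.
\end{clm}
\begin{proof}
Take a hidden layer in $\Sq(S'_\beta)$ whose $1$s lie in $F$, and read it as a register $\reg V$. Impose the sparsity rules, and add registers $\reg C,\reg M,\reg R$ with the following rules.
\begin{enumerate}[label=(\roman*)]
\item Each column is either \emph{occupied} ($\reg V$ is odd) or \emph{empty} ($\reg V=0$), and $1\leq\reg C\leq\reg N$. The first column is occupied and has $\reg C=1$. If a column has the same status as the previous one, $\reg C$ increases by $1$; otherwise it is reset to $1$. An occupied column that is last, or followed by an empty one, has $\reg C=\reg N$.
\item The register $\reg M$ is constant, equal to $0$ or $1$. If $\reg M=0$, then $1\leq\reg R\leq2\reg N$, and $\reg R$ increases by $1$ from each column to the next.
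\item If $\reg M=1$, then $\reg R\leq3$ wherever $\reg C=1$. Wherever $\reg C>1$, we have $\reg R\leq4\reg R^-+3$, where $\reg R^-$ is the value in the previous column. Wherever $\reg C=\reg N$, we have $\reg R=2^\ell-1$.
\end{enumerate}

Consider a solution on a board, with $\reg N=n$, and let $m=\min(w,\ell)$. By (i), maximal runs of columns of equal status have length at most $n$. There is a maximal run of occupied columns, because the board either has a first column or is infinite. This run has length exactly $n$. The component of $1$s that contains its bottom row is confined to the run, so it is finite and has width $n$. Hence $n\in S'_\beta$.

If $\reg M=0$, then $w\leq2n$. If $\reg M=1$, then $\reg R\leq4^{\reg C}-1$ along the run, so $\ell\leq2n$. In both cases $m\leq2n$, and thus $s(n)\leq t_m$. The word is $s(n)$-sparse, hence $t_m$-sparse.

Conversely, suppose that the word is $t_m$-sparse. By Claim~\ref{clm:slopes}, choose $n\in S'_\beta$ with $n\leq m\leq2n$ and $s(n)=t_m$. Place $n\times n$ squares along the bottom of the board, separated by single columns, starting at the left end if there is one and continuing as long as they fit. At most $n$ empty columns remain on the right, so (i) can be satisfied. If $w\leq\ell$, let $\reg M=0$ and let $\reg R$ number the columns from $1$. Otherwise, let $\reg M=1$ and $\reg R=\min(4^{\reg C}-1,2^\ell-1)$. Squares in different boards have no neighboring cells, so the resulting layer belongs to $\Sq(S'_\beta)$.
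\end{proof}

\begin{lem}\label{lem:density-sofic}
The subshift $Y_\beta$ is sofic.
\end{lem}
\begin{proof}
Impose the column rule and \ref{Y1}, so that the components of data cells are rectangles. We add three independent groups of hidden layers.
\begin{enumerate}
\item The three folded $\Gamma$-layers, on every component. Their rules are local.
\item The layers of Claim~\ref{clm:boards}, for the set of all data cells.
\item A binary layer that writes an integer modulo $2^w$ on each maximal horizontal segment of data cells of finite length $w$. This integer increases by $1$ from a segment to the one above it, which is a regular rule. A set $F$ is marked, which is a union of maximal horizontal segments of data cells, and which contains a finite one exactly when its integer is non-zero. We then add the layers of Claim~\ref{clm:boards} for $F$.
\end{enumerate}

Over a configuration of $Y_\beta$, group (1) can be filled by Claim~\ref{clm:liftable}. By \ref{Y2}, every rectangle of data cells of finite height $\ell$ and width $w\leq\infty$ has a $t_{\min(w,\ell)}$-sparse word. So groups (2) and (3) can be filled too.

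Conversely, assume that all layers are filled, and consider a component of size $w\times\ell$ with word $z$. By (1), all its finite subrectangles have liftable words. If $\ell$ is finite, $z$ is $t_{\min(w,\ell)}$-sparse by (2). If $\ell$ is infinite and $w$ is finite, group (3) has a board of size $w\times(2^w-1)$ in the component, so $z$ is $t_w$-sparse. If both are infinite, $z$ is $\beta$-sparse by Claim~\ref{clm:liftable}. As $(t_m)$ is non-increasing and stays above $\beta$, rule \ref{Y2} holds in all three cases.
\end{proof}

By Lemmas~\ref{lem:probe-sofic} and~\ref{lem:density-sofic}, $B_g$ is sofic. It is block-gluing by Claim~\ref{clm:gluing}. For large $g$, its entropy pair is $(\beta,\alpha)$ by Claim~\ref{clm:hE} and Lemma~\ref{lem:entropy}. This proves Theorem~B.

\section{Additional computational and dynamical restrictions}

\subsection{Computable subshifts}

\stateC

\begin{proof}
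Let $X$ be computable and $g$-block-gluing. Then $h_E(X)\in\Pi_2$ by Proposition~\ref{prop:upper}. Gluing patterns along a grid, one direction at a time, gives
\[\frac{\log|\La_N(X)|}{(N+g)^d}\leq h(X)\leq\frac{\log|\La_N(X)|}{N^d}.\]
So $h(X)$ is computable, as is known from \cite{GH19}.

Conversely, reduce as before to $d=2$ and $0<\beta<1$. If $\alpha\in\Pi_2$ and $\beta$ is computable, then $S_\alpha$ can be chosen decidable and $S'_\beta$ is decidable. By Claim~\ref{clm:slopes}, the rationals $t_m$ can be computed, so the languages $\G_\ell$ are uniformly decidable. By Claim~\ref{clm:gluing}, a rectangular pattern belongs to $\La(B_g)$ if and only if its completion by symbols $\bg$ belongs to $B_g$. This amounts to finitely many decidable checks, so $B_g$ is computable.
\end{proof}

\subsection{Strongly irreducible subshifts}

\stateD

By Lemma~\ref{lem:operations}, it is enough for the first assertion to treat $d=2$ and $\alpha<1$. The subshift $X_\alpha$ does not depend on $\beta$. It is sofic by Lemma~\ref{lem:probe-sofic}, and $h_E(X_\alpha)=\alpha$ by Lemma~\ref{lem:probe}. Its forbidden patterns contain no $\bg$, so this symbol is safe. They also have connected supports, so two patterns of $\La(X_\alpha)$ at distance greater than $1$ can be completed together by symbols $\bg$. This proves the first assertion.

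For the second assertion, we lower the topological entropy. For $g\geq2$, let $X_{\alpha,g}\subseteq X_\alpha$ be defined by the following additional local rules.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Every $\bg$ lies in a $g\times g$ square of symbols $\bg$.
\item\label{H2} Every wall has a neighbor $\bg$.
\item\label{H3} Every horizontal segment of at most $g$ data cells has an $\alpha$-sparse word.
\end{enumerate}

\begin{lem}\label{lem:SI}
The subshift $X_{\alpha,g}$ is sofic and $2g$-strongly irreducible. It satisfies $h_E(X_{\alpha,g})=\alpha$ and $h(X_{\alpha,g})\leq\alpha+O(\frac{\log g}{g})$.
\end{lem}
\begin{proof}
It is the intersection of $X_\alpha$ with an SFT that contains all islands. So it is sofic, and has extender entropy $\alpha$ by Lemmas~\ref{lem:operations} and~\ref{lem:probe}.

\para{Strong irreducibility} Let $x,y\in X_{\alpha,g}$, and let $S,T$ be finite sets at distance greater than $2g$. Let $U$ be the union of the $g\times g$ squares $Q$ such that $x$ equals $\bg$ on $Q\cap S$ and $y$ equals $\bg$ on $Q\cap T$. A cell outside $U$ is at distance less than $g$ from $S$ or from $T$. This splits the complement of $U$ into two sets $S'$ and $T'$, at distance greater than $2$ from each other. Let $z$ be equal to $\bg$ on $U$, to $x$ on $S'$ and to $y$ on $T'$. It agrees with $x$ on $S$ and with $y$ on $T$.

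Suppose that $x_p=\bg$ and that $p$ is at distance at most $g$ from $S$. The square that \ref{H1} provides around $p$ in $x$ misses $T$, so $p\in U$. The same holds for $y$ and $T$. Consequently the symbols $\bg$ of $z$ occupy exactly $U$, and every wall of $z$ has a neighbor in $U$. This gives \ref{H1} and \ref{H2}. All other forbidden patterns are connected and free of $\bg$. An occurrence in $z$ would lie in $S'$ or in $T'$, which is impossible.

\para{Topological entropy} Consider a pattern of $\La_N(X_{\alpha,g})$ with $N\geq g$. Call a non-$\bg$ cell \emph{exposed} if it lies in $\partial_1W_N$ or has a neighbor $\bg$ in $W_N$. By \ref{H1}, each row and each column meets at most $N/g+2$ maximal runs of $\bg$. So there are $O(N^2/g)$ exposed cells, and by \ref{H2} they include all walls.

Replace each data symbol by its type. By the column rule, if two vertical neighbors now differ, one of them is exposed. The resulting pattern is thus described by its bottom row and $O(N^2/g)$ changes, which leaves $2^{O(N^2\log g/g)}$ possibilities.

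Each maximal horizontal segment of data cells in $W_N$ starts at an exposed cell or just after a wall. So the data cells can be partitioned into $O(N^2/g)$ horizontal segments of length at most $g$. By \ref{H3}, there are at most $\alpha N^2+O(N^2/g)$ free bits, and the bound follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~D]
Let $\alpha\geq0$ belong to $\Pi_3$, and let $\varepsilon>0$. By Lemmas~\ref{lem:SI} and~\ref{lem:operations}, there is a strongly irreducible sofic $\Z^2$ subshift $X$ with $h_E(X)=\alpha$ and $h(X)<\alpha+\varepsilon$. For large $g$, the subshift $X_{0,g}$ has extender entropy $0$ and topological entropy less than $\varepsilon$. The latter is positive, since $X_{0,g}$ is block-gluing and uses several symbols. The products $X\times(X_{0,g})^k$, for $k\geq0$, all have extender entropy $\alpha$, and their topological entropies come within $\varepsilon$ of every point of $[\alpha,+\infty)$. Free lifts give the higher dimensions.
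\end{proof}

\subsection{Obstructions under strong irreducibility}

\stateE

For example, Theorem~B realizes the pair $(1,1)$, and the pairs $(1,\alpha)$ with $\alpha\in[0,1]\cap(\Pi_3\setminus\Pi_2)$. No strongly irreducible effective subshift realizes any of them.

Fix a $g$-strongly irreducible subshift $X\subseteq\A^{\Z^d}$ with at least two configurations. For a pattern $v$ supported on a cube, let $a_v(N)$ be the number of patterns of $\La_N(X)$ in which $v$ does not occur. The first claim is the known entropy minimality of strongly irreducible subshifts (see \cite{CC12}), in the form that we need.

\begin{clm}\label{clm:avoid}
If $v\in\La(X)$, then $\limsup_N N^{-d}\log a_v(N)<h(X)$.
\end{clm}
\begin{proof}
Let $v$ have side $k$, and let $M=k+2g$. Choose $\lfloor N/M\rfloor^d$ disjoint cubes $C_1,C_2,\dots$ of side $M$ in $W_N$. Let $L_j$ be the set of patterns of $\La_N(X)$ in which $v$ occurs at the center of none of $C_1,\dots,C_j$. Group the patterns of $L_j$ by their restriction to $W_N\setminus C_{j+1}$. Each group has at most $|\A|^{M^d}$ elements. By strong irreducibility, one of them has $v$ at the center of $C_{j+1}$. So $|L_{j+1}|\leq(1-|\A|^{-M^d})|L_j|$, and
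\[a_v(N)\leq\big(1-|\A|^{-M^d}\big)^{\lfloor N/M\rfloor^d}\,|\La_N(X)|.\qedhere\]
\end{proof}

The second claim adapts to $\Z^d$ Bertrand's proof that specification yields a synchronizing word \cite{Ber88}.

\begin{clm}\label{clm:exchange}
There are distinct $u,v\in\La(X)$, supported on the same cube, with $E_X(u)=E_X(v)$.
\end{clm}
\begin{proof}
Let $F=\iv{-g,g}^d$. For a cube $C\supsetneq F$ and a pattern $p\in\La(X)$ of support $C\setminus F$, let $\Phi(p)=\{a\in\A^F\mid p\sqcup a\in\La(X)\}$. At least two symbols appear in $X$, and each of them can be placed at the origin together with $p$. Hence $|\Phi(p)|\geq2$.

Choose $C$ and $p$ that minimize $|\Phi(p)|$, take $a\neq b$ in $\Phi(p)$, and set $u=p\sqcup a$ and $v=p\sqcup b$. Let $x\sqcup u\in X$. For a cube $C'\supseteq C$, let $p'$ be the restriction of $x\sqcup u$ to $C'\setminus F$. Then $\Phi(p')\subseteq\Phi(p)$, with equality by minimality, so $p'\sqcup b\in\La(X)$. As $C'$ is arbitrary, $x\sqcup v\in X$. The other inclusion is symmetric.
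\end{proof}

\begin{proof}[Proof of Theorem~E]
We use the lexicographic replacement argument of Quas and Trow \cite{QT00}. Order $\A$ arbitrarily and $\Z^d$ lexicographically, and compare patterns of equal support at the first cell where they differ. Take $u<v$ as in Claim~\ref{clm:exchange}. In a pattern of $\La_N(X)$, replacing an occurrence of $v$ by $u$ gives a smaller pattern with the same extender set. So the least pattern with a given extender set avoids $v$, and $|E_X(N)|\leq a_v(N)$. By Claim~\ref{clm:avoid}, $h_E(X)<h(X)$.

For the second assertion, we use the principle that entropy minimality and a computable entropy make the language decidable (compare \cite[Section~6.5]{Car25} and \cite{AH25}). Let $v$ be any pattern supported on a cube. If $v\notin\La(X)$, then $a_v(N)=|\La_N(X)|\geq2^{h(X)N^d}$ for all $N$. Together with Claim~\ref{clm:avoid}, this gives
\[v\in\La(X)\iff\exists N,\ a_v(N)<2^{h(X)N^d}.\]
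When $X$ is effective, $a_v(N)$ can be computably approximated from above. If $h(X)$ is computable, the right-hand side is therefore semi-decidable. The complement of $\La(X)$ is computably enumerable as well, so $X$ is computable. By Proposition~\ref{prop:upper}, $h_E(X)\in\Pi_2$.
\end{proof}

\end{document}
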